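\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Pm}{{\mathcal P}^-}
\newcommand{\Pp}{{\mathcal P}^+}
\newcommand{\one}{{\bf 1}}
\newcommand{\Id}{{\rm Id}}

\title{{\bf Aleksandrov-Bakelman-Pucci maximum principle for $L^n$-viscosity solutions of uniformly elliptic equations with drift in $L^n$}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove the Aleksandrov-Bakelman-Pucci maximum principle for $L^n$-viscosity sub/super-solutions of fully nonlinear uniformly elliptic equations in $\Omega\subset\R^n$, assuming only that the drift coefficient is in $L^n(\Omega)$. No weaker condition on the distribution function of the drift is sufficient. We also show that $L^n$-viscosity solutions of such equations are $L^p$-viscosity solutions for a range of $p<n$, and that the extremal equations may have no strong solutions in $W^{2,n}_{\rm loc}$. The approach is based on a wavelet construction of supersolutions in $C^1\cap W^{2,n}$ for right hand sides in $L^n$.
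\end{abstract}

\section{Introduction}\label{sec:intro}

The subject of this paper is the Aleksandrov-Bakelman-Pucci (ABP) maximum principle for $L^n$-viscosity subsolutions of
\begin{equation}\label{eq:1}
\Pm(D^2u)-\gamma(x)|Du|=f(x)\quad\mbox{in }\Omega,
\end{equation}
where $\Omega\subset\R^n$, $n\geq2$, is a bounded domain, $\gamma\geq0$ and $f,\gamma\in L^n(\Omega)$. Given $0<\lambda\leq\Lambda$, the Pucci operators act on the space $\mathbb S(n)$ of symmetric $n\times n$ matrices by
\[
\Pm(X):=\lambda{\rm Tr}(X^-)-\Lambda{\rm Tr}(X^+),\qquad \Pp(X):=-\Pm(-X).
\]
A subsolution of a uniformly elliptic equation with drift bounded by $\gamma$ is a subsolution of an equation of this form, so \eqref{eq:1} represents the whole class.

For strong subsolutions $u\in W^{2,n}_{\rm loc}(\Omega)\cap C(\overline\Omega)$ of \eqref{eq:1}, the theorem of Aleksandrov, Bakelman and Pucci \cite{A,Bak,Pucci} (see \cite[Theorem 9.1]{GT}) gives
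\begin{equation}\label{eq:ABPintro}
\max_{\overline\Omega}u\leq\max_{\partial\Omega}u+C(n,\lambda,\|\gamma\|_{L^n(\Omega)})\,{\rm diam}(\Omega)\,\|f^+\|_{L^n(\Gamma^+(u))},
\end{equation}
where $\Gamma^+(u)$ is the upper contact set of $u$. Estimates by $\|f\|_{L^p(\Omega)}$ with $p<n$ go back to \cite{FS}. They were obtained for bounded $\gamma$ in \cite{Cab}, for $\gamma\in L^q(\Omega)$, $q>n$, in \cite{Fok}, and for $\gamma\in L^n(\Omega)$ in \cite{Kr2}. The sharp range of $p$ for equations without drift is determined in the recent preprint \cite{CTW}.

For viscosity solutions of equations with continuous terms, the ABP maximum principle can be found in \cite{Caf,CC}. Caffarelli, Crandall, Kocan and \'Swi\k{e}ch \cite{CCKS} introduced $L^p$-viscosity solutions and proved \eqref{eq:ABPintro} for $L^n$-viscosity subsolutions when $\gamma$ is bounded. Koike and \'Swi\k{e}ch \cite{KS} extended this to $\gamma\in L^q(\Omega)$, $q>n$. They also treated $\gamma\in L^n(\Omega)$, but only for $L^p$-viscosity subsolutions with $p<n$, which is a priori a more restrictive notion since there are more test functions. The case $p=q=n$, which corresponds to the classical theorem, was left open. The best result in this direction is due to \'Swi\k{e}ch \cite{Sw}, who proved \eqref{eq:ABPintro} for $L^n$-viscosity subsolutions under the condition
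\begin{equation}\label{eq:log}
\gamma(\ln(1+\gamma))^{\frac{n-1}{n}}\in L^n(\Omega).
\end{equation}
The proof in \cite{Sw} builds test functions from $W^{2,n}_{\rm loc}$ solutions of extremal equations with drift. The gradient of a $W^{2,n}$ function need not be bounded, and \eqref{eq:log} is what puts $\gamma|Du|$ in $L^n$. Whether such solutions exist for every $\gamma\in L^n(\Omega)$ is stated in \cite{Sw} as an open question. For solvability in $W^{2,p}_{\rm loc}$ with $p<n$ see \cite{Kr1,KS}.

We settle both problems. Our main result, Theorem \ref{th:ABP}, is that \eqref{eq:ABPintro} holds for $L^n$-viscosity subsolutions of \eqref{eq:1} for every $\gamma\in L^n(\Omega)$, with the constant of the classical proof. By Theorem \ref{th:sharp}, the class $L^n$ cannot be enlarged to any other class defined by the distribution function of $\gamma$, and $L^n$-viscosity subsolutions cannot be replaced by $L^p$-viscosity subsolutions with $p>n$. Theorem \ref{th:equiv} shows that, for general uniformly elliptic equations with data in $L^n$, the notions of $L^n$- and $L^p$-viscosity solution coincide for $p_0<p<n$, where $p_0$ is Escauriaza's exponent. Thus the theory developed in \cite{KS} for $p<n$ becomes available in the critical case. On the other hand, the question about strong solutions has a negative answer. Theorem \ref{th:nosol} shows that solvability in $W^{2,n}_{\rm loc}$ fails, even locally, if the exponent $\frac{n-1}{n}$ in \eqref{eq:log} is lowered.

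The idea is to give up solving the extremal equation and to use the freedom of the differential inequality. We prove that for every $h\in L^n(B_1)$ there is $\chi\in C^1(\overline B_1)\cap W^{2,n}(B_1)$ such that
\begin{equation}\label{eq:barrierintro}
\Pm(D^2\chi)\geq h\ \mbox{ a.e.},\qquad \|D\chi\|_{L^\infty(B_1)}+\|D^2\chi\|_{L^n(B_1)}\leq C\|h\|_{L^n(B_1)}.
\end{equation}
Solutions of $\Pm(D^2w)=h$ satisfy the bound on the Hessian, but in general not the bound on the gradient. We expand $w$ in wavelets and group the terms by the size of their coefficients. Within a group, the gradient can become large only because of terms that accumulate around one point over many scales. We replace each of these terms by a radial supersolution whose center is chosen so that the gradients no longer add up. With \eqref{eq:barrierintro} in hand, we follow the perturbation scheme of \cite{CCKS,KS,Sw}.

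Estimate \eqref{eq:barrierintro} can be viewed as a one-sided, second order relative of the theorem of Bourgain and Brezis \cite{BB} on solutions of ${\rm div}\,Y=h$ in $L^\infty\cap W^{1,n}$ (see also \cite{BRWY}), although we do not use these results. The separate treatment of the scales at which a measure concentrates near one point was suggested by Stolyarov's proof of Maz'ya's $\Phi$-inequalities \cite{St}. The counting in Lemma \ref{lem:select} is a geometric version of the heavy path decomposition of a tree \cite{ST}.

\section{Notation and Preliminaries}\label{sec:prelim}

We write $B_r(x)$ for the open ball with center $x$ and radius $r$, and $B_r=B_r(0)$. The Lebesgue measure and the indicator function of a set $E$ are $|E|$ and $\one_E$. The operator norm of $X\in\mathbb S(n)$ is $\|X\|$, and $L^p_+(U):=\{\gamma\in L^p(U):\gamma\geq0\}$. Norms written without a domain are taken over $\R^n$. We use freely that $|{\mathcal P}^\pm(X)|\leq n\Lambda\|X\|$ and
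\begin{equation}\label{eq:pucci}
\Pm(X)+\Pm(Y)\leq\Pm(X+Y)\leq\Pm(X)+\Pp(Y)\leq\Pp(X+Y)\leq\Pp(X)+\Pp(Y).
\end{equation}
The upper contact set $\Gamma^+(u)$ of $u\in C(\Omega)$ consists of the points $x\in\Omega$ for which there is $\xi\in\R^n$ with $u(y)\leq u(x)+\langle\xi,y-x\rangle$ for all $y\in\Omega$.

The following notion was introduced in \cite{CCKS}.

\begin{definition}\label{def:visc}
Let $p>n/2$. We call $u\in C(\Omega)$ an $L^p$-viscosity subsolution of $F(x,Du,D^2u)=f(x)$ in $\Omega$ if
\begin{equation}\label{eq:def}
{\rm ess}\liminf_{y\to x}\big(F(y,D\phi(y),D^2\phi(y))-f(y)\big)\leq0
\end{equation}
for every $\phi\in W^{2,p}_{\rm loc}(\Omega)$ and every local maximum point $x\in\Omega$ of $u-\phi$. For supersolutions one uses local minimum points and requires ${\rm ess}\limsup\geq0$. An $L^p$-viscosity solution has both properties.
\end{definition}

The definition is local, so test functions need only be defined near $x$. We set
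\[
p_*:=\max\left\{\frac n2,\ \frac{n\Lambda}{\Lambda+(n-1)\lambda}\right\}<n.
\]
We need two known results. The first comes from the $W^{2,p}$ estimates of Caffarelli \cite{Caf} and Escauriaza \cite{E}, see \cite[Lemma 3.1 and Corollary 3.10]{CCKS}.

\begin{theorem}\label{th:W2p}
There is $p_0=p_0(n,\Lambda/\lambda)<n$ such that, for every $q>p_0$ and $h\in L^q(B_2)$, the problem $\Pm(D^2v)=h$ a.e.\ in $B_2$, $v=0$ on $\partial B_2$, has a unique solution $v\in W^{2,q}_{\rm loc}(B_2)\cap C(\overline B_2)$. Moreover,
\[
\|v\|_{L^\infty(B_2)}+\|v\|_{W^{2,q}(B_{3/2})}\leq C(n,\lambda,\Lambda,q)\|h\|_{L^q(B_2)}.
\]
\end{theorem}

We may and do assume that $p_0\geq p_*$. This is no loss, as the $L^\infty$ estimate fails for $q<p_*$ (see \cite{Pucci2,CTW}).

The second result is the description of Sobolev spaces by compactly supported wavelets, see \cite{Dau} and \cite[Chapter 6, Section 2]{Mey}. Let $\mathcal I$ be the set of pairs $I=(Q_I,e_I)$, where $Q_I=x_I+[0,\ell_I)^n$ is a dyadic cube with $\ell_I\in\{2^j:j\in\mathbb Z\}$ and $e_I\in\{1,\dots,2^n-1\}$. The center of $Q_I$ is denoted by $z_I$.

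\begin{theorem}\label{th:wavelets}
There are compactly supported functions $\psi^1,\dots,\psi^{2^n-1}\in C^3(\R^n)$ such that the functions
\[
\psi_I(x):=\ell_I\,\psi^{e_I}\Big(\frac{x-x_I}{\ell_I}\Big),\quad I\in\mathcal I,
\]
form an orthogonal basis of $L^2(\R^n)$ with the following property. If $1<q<\infty$, $w\in W^{2,q}(\R^n)$ and $a_I:=\|\psi_I\|_{L^2}^{-2}\int w\psi_I\,dx$, then $\sum_Ia_I\psi_I$ converges unconditionally to $w$ in $W^{2,q}(\R^n)$ and, with $C=C(n,q)$,
\begin{equation}\label{eq:wav}
C^{-1}\|w\|_{W^{2,q}}\leq\Big\|\Big(\sum_Ia_I^2(\ell_I^{2}+\ell_I^{-2})\one_{Q_I}\Big)^{1/2}\Big\|_{L^q}\leq C\|w\|_{W^{2,q}}.
\end{equation}
\end{theorem}

We fix these wavelets and a number $L=L(n)\geq1$ such that
\begin{equation}\label{eq:psi}
{\rm supp}(\psi_I)\subset B_{L\ell_I}(z_I),\qquad |D\psi_I|\leq C,\qquad\|D^2\psi_I\|\leq C\ell_I^{-1}.
\end{equation}
Since $n\geq2$, it follows from \eqref{eq:wav} that
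\begin{equation}\label{eq:ln}
\sum_I|a_I|^n=\int_{\R^n}\sum_I\Big(\frac{|a_I|}{\ell_I}\Big)^n\one_{Q_I}\,dx\leq C\|w\|_{W^{2,n}}^n.
\end{equation}
We also note that for every $x\in\R^n$ and $\ell>0$,
\begin{equation}\label{eq:finite}
\#\{I\in\mathcal I:\ \ell_I=\ell,\ |x-z_I|<4L\ell\}\leq C(n).
\end{equation}

\section{Existence of $C^1$ supersolutions of Pucci extremal equations}\label{sec:Pucci}

We begin with a combinatorial lemma. For $0<\alpha<1$ let $\rho(t):=\min\{t,t^{-\alpha}\}$ for $t>0$, and $\rho(0):=0$.

\begin{lemma}\label{lem:select}
Let $\mathcal S\subset\mathcal I$ have $N$ elements, $1\leq N<\infty$, and let $R\geq16L$. There are a partition $\mathcal S=\mathcal G\cup\mathcal C$ and points $y_I\in B_{2L\ell_I}(z_I)$, $I\in\mathcal C$, such that the following hold with $C=C(n,\alpha)$.
\begin{itemize}
\item[(i)] Every $x\in\R^n$ belongs to $B_{L\ell_I}(z_I)$ for at most $C(1+\ln N)\ln R$ indices $I\in\mathcal G$.
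\item[(ii)] For every $\ell>0$, any ball of radius $R\ell/4$ contains $z_I$ for at most $C$ indices $I\in\mathcal C$ with $\ell_I=\ell$.
\item[(iii)] For every $x\in\R^n$,
\[
\sum_{I\in\mathcal C}\rho\Big(\frac{|x-y_I|}{\ell_I}\Big)\leq C(1+\ln N+NR^{-\alpha}).
\]
\end{itemize}
\end{lemma}

\begin{proof}
Let $\nu:=\sum_{I\in\mathcal S}\delta_{z_I}$ and $B_I:=B_{2L\ell_I}(z_I)$. We define
\[
\mathcal C:=\{I\in\mathcal S:\ \nu(B_{R\ell_I}(z_I))<2\nu(B_I)\},\qquad\mathcal G:=\mathcal S\setminus\mathcal C,\qquad y_I:=\frac1{\nu(B_I)}\int_{B_I}y\,d\nu(y).
\]
Since $B_I$ is convex, $y_I\in B_I$.

(i) Fix $x$ and put $M(r):=\nu(B_r(x))$. If $I\in\mathcal G$ and $|x-z_I|<L\ell_I$, then $z_I\in B_{L\ell_I}(x)\subset B_I$ and $B_{R\ell_I}(z_I)\subset B_{2R\ell_I}(x)$. Hence
\[
M(2R\ell_I)\geq2M(L\ell_I)\geq2.
\]
Let $\ell^{(1)}<\dots<\ell^{(d)}$ be the distinct values of $\ell_I$ for these indices, and let $s:=\lceil\log_2(2R)\rceil$. Then $L\ell^{(i+s)}\geq2R\ell^{(i)}$, so $M(L\ell^{(i+s)})\geq2M(L\ell^{(i)})$. As $M(L\ell^{(1)})\geq1$ and $M\leq N$, we get $d\leq s(1+\log_2N)$. Now (i) follows from \eqref{eq:finite}.

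(ii) Suppose that $I,J\in\mathcal C$, $\ell_I=\ell_J=\ell$ and $4L\ell\leq|z_I-z_J|\leq R\ell/2$. Then $B_I$ and $B_J$ are disjoint subsets of $B_{R\ell}(z_I)\cap B_{R\ell}(z_J)$. This gives $\nu(B_I)+\nu(B_J)<2\min\{\nu(B_I),\nu(B_J)\}$, which is impossible. Therefore any two of the centers counted in (ii) are less than $4L\ell$ apart, and we use \eqref{eq:finite} again.

(iii) Fix $x$ and let $\mathcal C_x:=\{I\in\mathcal C:|x-z_I|<R\ell_I/4\}$. If $I\in\mathcal C\setminus\mathcal C_x$ then $|x-y_I|\geq R\ell_I/8$, so these indices contribute at most $8NR^{-\alpha}$ to the sum. Next we observe that
\begin{equation}\label{eq:jensen}
\rho\Big(\frac{|x-y_I|}{\ell_I}\Big)\leq\frac C{\nu(B_I)}\int_{B_I}\rho\Big(\frac{|x-y|}{\ell_I}\Big)d\nu(y).
\end{equation}
If $|x-z_I|\leq4L\ell_I$, this follows from the convexity of the norm, because $\rho(t)\leq t\leq(6L)^{2}\rho(t)$ for $0\leq t\leq6L$. If $|x-z_I|>4L\ell_I$, it holds because $|x-y|/|x-y_I|\in[1/3,3]$ for all $y\in B_I$.

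Let $\overline M(r):=\nu(\{z:|z-x|\leq r\})$. If $I\in\mathcal C_x$ and $y\in B_I$, then $|x-y|<R\ell_I/2$. Thus the closed ball with center $x$ and radius $|x-y|$ is contained in $B_{R\ell_I}(z_I)$, and the definition of $\mathcal C$ yields $\overline M(|x-y|)<2\nu(B_I)$. Together with \eqref{eq:jensen} this gives
\[
\sum_{I\in\mathcal C_x}\rho\Big(\frac{|x-y_I|}{\ell_I}\Big)\leq C\int\frac1{\overline M(|x-y|)}\sum_{I:\,y\in B_I}\rho\Big(\frac{|x-y|}{\ell_I}\Big)d\nu(y).
\]
By \eqref{eq:finite}, the inner sum is at most $C\sup_{t\geq0}\sum_{j\in\mathbb Z}\rho(2^jt)\leq C$. Listing the $N$ points $z_I$, with multiplicity, in the order of their distance from $x$, we see that
\[
\int\frac{d\nu(y)}{\overline M(|x-y|)}\leq\sum_{i=1}^N\frac1i\leq1+\ln N.
\]
This proves (iii).
\end{proof}

The next theorem is our main tool. It says that a $W^{2,n}$ function can be made $C^1$ by adding a supersolution of $\Pm(D^2v)=0$. The simultaneous $L^p$ estimate is needed only for Theorem \ref{th:equiv}.

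\begin{theorem}\label{th:onesided}
Let $p_*<p\leq n$. There is $C=C(n,\lambda,\Lambda,p)$ such that for every $w\in W^{2,n}(\R^n)\cap W^{2,p}(\R^n)$ there exists $\varphi\in C^1(\R^n)\cap W^{2,n}_{\rm loc}(\R^n)$ satisfying
\begin{align}
&\Pm(D^2\varphi-D^2w)\geq0\quad\mbox{a.e. in }\R^n,\label{eq:os1}\\
&\|D\varphi\|_{L^\infty}\leq C\|w\|_{W^{2,n}},\label{eq:os2}\\
&\|D^2\varphi\|_{L^q}\leq C\|w\|_{W^{2,q}}\quad\mbox{for }q=p\mbox{ and }q=n.\label{eq:os3}
\end{align}
\end{theorem}

\begin{proof}
Since $p>p_*$, we can choose $\alpha$, and then an integer $\beta$, such that
\begin{equation}\label{eq:param}
\frac np-1<\alpha<\min\Big\{1,\frac{(n-1)\lambda}{\Lambda}\Big\},\qquad\beta\Big(1+\alpha-\frac np\Big)>n,\qquad2^\beta\geq2L.
\end{equation}
In particular $\alpha>0$ and $\alpha\beta>n$. All constants below depend only on $n,\lambda,\Lambda,p$. In Steps 1--3 we assume that $w=\sum_Ia_I\psi_I\neq0$ is a finite sum. By homogeneity we may also assume that $\sum_I|a_I|^n=1$, so that $1\leq C\|w\|_{W^{2,n}}$ by \eqref{eq:ln}.

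{\bf Step 1.} Construction of $\varphi$ and proof of \eqref{eq:os1}.

Let $H(x):=(1+|x|^2)^{\frac{1-\alpha}2}$. Then
\[
DH(x)=\frac{(1-\alpha)x}{(1+|x|^2)^{\frac{1+\alpha}2}},\qquad D^2H(x)=\frac{1-\alpha}{(1+|x|^2)^{\frac{1+\alpha}2}}\Big(\Id-(1+\alpha)\frac{x\otimes x}{1+|x|^2}\Big).
\]
The matrix in parentheses has $n-1$ eigenvalues equal to $1$ and one eigenvalue in $(-\alpha,1]$. Hence, with $c_0:=(1-\alpha)((n-1)\lambda-\alpha\Lambda)>0$,
\begin{equation}\label{eq:H}
|DH(x)|\leq\rho(|x|),\qquad\|D^2H(x)\|\leq(1+|x|^2)^{-\frac{1+\alpha}2},\qquad\Pm(-D^2H(x))\geq c_0(1+|x|^2)^{-\frac{1+\alpha}2}.
\end{equation}

For $k\geq1$ let $\mathcal S_k:=\{I:2^{-k}<|a_I|\leq2^{1-k}\}$. These sets contain all indices with $a_I\neq0$, and $N_k:=\#\mathcal S_k\leq2^{kn}$. We apply Lemma \ref{lem:select} to each nonempty $\mathcal S_k$ with
\[
R=R_k:=2^{(\beta+1)k+2}\geq16L,
\]
and obtain a partition $\mathcal S_k=\mathcal G_k\cup\mathcal C_k$ and points $y_I$, $I\in\mathcal C_k$. We put $H_I(x):=\ell_IH((x-y_I)/\ell_I)$ and
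\[
\varphi:=\sum_k\sum_{I\in\mathcal G_k}a_I\psi_I-A\sum_k2^{-k}\sum_{I\in\mathcal C_k}H_I\in C^2(\R^n),
\]
where $A>0$ is a constant. By \eqref{eq:H}, $\Pm(-D^2H_I)\geq0$ everywhere. Since $|x-y_I|<3L\ell_I$ on ${\rm supp}(\psi_I)$, we also have $\Pm(-D^2H_I)\geq c\ell_I^{-1}$ there, with $c>0$. In view of \eqref{eq:psi} we can fix $A=A(n,\lambda,\Lambda,p)$ so that
\[
\Pm(-A2^{-k}D^2H_I-a_ID^2\psi_I)\geq0\quad\mbox{in }\R^n\quad\mbox{for all }k\mbox{ and }I\in\mathcal C_k.
\]
Summing and using \eqref{eq:pucci}, we get \eqref{eq:os1}.

{\bf Step 2.} Proof of \eqref{eq:os2}.

We have $\ln N_k\leq Ck$, $\ln R_k\leq Ck$ and $N_kR_k^{-\alpha}\leq2^{(n-\alpha\beta)k}\leq1$. Therefore \eqref{eq:psi}, \eqref{eq:H} and parts (i) and (iii) of Lemma \ref{lem:select} give
\[
|D\varphi(x)|\leq C\sum_k2^{-k}\Big(\sum_{I\in\mathcal G_k}\one_{B_{L\ell_I}(z_I)}(x)+\sum_{I\in\mathcal C_k}\rho\Big(\frac{|x-y_I|}{\ell_I}\Big)\Big)\leq C\sum_{k\geq1}2^{-k}k^2\leq C\|w\|_{W^{2,n}}.
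\]

{\bf Step 3.} Proof of \eqref{eq:os3}.

Let $q\in\{p,n\}$ and $W:=\max_I|a_I|\ell_I^{-1}\one_{Q_I}$. By \eqref{eq:wav},
\[
\|W\|_{L^q}+\Big\|\sum_k\sum_{I\in\mathcal G_k}a_I\psi_I\Big\|_{W^{2,q}}\leq C\|w\|_{W^{2,q}},
\]
so it remains to estimate the terms containing $H_I$. For $j\geq0$ let $E_{I,j}:=B_{2^{j-1}\ell_I}(z_I)$, and note that $E_{I,0}\subset Q_I$. Since $|y_I-z_I|<2L\ell_I$, \eqref{eq:H} implies
\[
\|D^2H_I(x)\|\leq C\sum_{j\geq0}2^{-j(1+\alpha)}\ell_I^{-1}\one_{E_{I,j}}(x).
\]
Consequently
\begin{equation}\label{eq:T}
\sum_k2^{-k}\sum_{I\in\mathcal C_k}\|D^2H_I\|\leq C\sum_{j\geq0}2^{-j(1+\alpha)}(T_j+T_j'),
\end{equation}
where
\[
T_j:=\sum_{k\geq j/\beta}\,\sum_{I\in\mathcal C_k}2^{-k}\ell_I^{-1}\one_{E_{I,j}},\qquad T_j':=\sum_{k<j/\beta}\,\sum_{I\in\mathcal C_k}2^{-k}\ell_I^{-1}\one_{E_{I,j}},
\]
and always $k\geq1$. For $I\in\mathcal C_k$ we have $W>2^{-k}\ell_I^{-1}$ on $Q_I$, so each term of $T_j'$ has $L^q$ norm at most $C2^{jn/q}\|W\|_{L^q}$. There are at most $C2^{jn/\beta}$ terms, hence
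\begin{equation}\label{eq:Tprime}
\|T_j'\|_{L^q}\leq C2^{jn/q+jn/\beta}\|W\|_{L^q}.
\end{equation}
We claim that
\begin{equation}\label{eq:Tj}
\|T_j\|_{L^q}\leq C2^{jn/q}\|W\|_{L^q}.
\end{equation}
Since $1+\alpha>n/q+n/\beta$ by \eqref{eq:param}, estimates \eqref{eq:T}--\eqref{eq:Tj} will prove \eqref{eq:os3}.

We group the terms of $T_j$ by their height. For $m\in\mathbb Z$ let
\[
\mathcal C_{k,m}:=\{I\in\mathcal C_k:\ell_I=2^{-k-m}\},\qquad G_{m,j}:=\sum_{k\geq j/\beta}\,\sum_{I\in\mathcal C_{k,m}}\one_{E_{I,j}},\qquad V_m:=\sum_{k\geq1}\sum_{I\in\mathcal C_{k,m}}|Q_I|.
\]
Then $T_j=\sum_m2^mG_{m,j}$. Fix $m$ and $j$, and let $U_k:=\bigcup_{I\in\mathcal C_{k,m}}E_{I,j}$. Suppose that $j/\beta\leq k\leq k'$, $I\in\mathcal C_{k,m}$, $J\in\mathcal C_{k',m}$ and $E_{I,j}\cap E_{J,j}\neq\emptyset$. Then
\[
|z_I-z_J|<2^j\ell_I=2^{j+k'-k}\ell_J\leq2^{(\beta+1)k'}\ell_J=R_{k'}\ell_J/4.
\]
By Lemma \ref{lem:select}(ii), for given $I$ and $k'$ there are at most $C$ such indices $J$. Taking $k'=k$ we obtain $G_{m,j}\leq C\sum_{k\geq j/\beta}\one_{U_k}$. For general $k'\geq k\geq j/\beta$ we obtain
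\[
|U_k\cap U_{k'}|\leq C2^{jn}2^{-n(k'-k)}\sum_{I\in\mathcal C_{k,m}}|Q_I|.
\]
If $k$ and $k'$ are the smallest and the largest indices for which a given point lies in $U_k$ and $U_{k'}$, then this point lies in at most $k'-k+1$ of the sets. Therefore
\begin{equation}\label{eq:G}
\int_{\R^n}G_{m,j}^{n+1}dx\leq C\sum_{j/\beta\leq k\leq k'}(k'-k+1)^{n+1}|U_k\cap U_{k'}|\leq C2^{jn}V_m.
\end{equation}
The function $G_{m,0}$ vanishes outside $\{W>2^m\}$ and its integral is $|B_{1/2}|V_m$. H\"older's inequality and \eqref{eq:G} with $j=0$ thus give $V_m\leq CV_m^{\frac1{n+1}}|\{W>2^m\}|^{\frac n{n+1}}$, that is,
\begin{equation}\label{eq:V}
V_m\leq C|\{W>2^m\}|.
\end{equation}

Finally, fix $x$ and define $\tau\geq0$ by $\tau^q=\sum_m2^{mq}G_{m,j}(x)^{n+1}$. Then $G_{m,j}(x)\leq(2^{-m}\tau)^{\frac q{n+1}}$, and $G_{m,j}(x)=0$ if $2^m>\tau$ because $G_{m,j}(x)$ is an integer. As $q<n+1$,
\[
T_j(x)\leq\tau^{\frac q{n+1}}\sum_{m:\,2^m\leq\tau}2^{m(1-\frac q{n+1})}\leq C\tau.
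\]
Integrating and using \eqref{eq:G} and \eqref{eq:V}, we get
\[
\int_{\R^n}T_j^q\,dx\leq C\sum_m2^{mq}\int_{\R^n}G_{m,j}^{n+1}dx\leq C2^{jn}\sum_m2^{mq}|\{W>2^m\}|\leq C2^{jn}\|W\|_{L^q}^q,
\]
which is \eqref{eq:Tj}.

{\bf Step 4.} General $w$.

The wavelet series of $w$ converges in both $W^{2,p}$ and $W^{2,n}$. Hence we can write $w=\sum_{i\geq1}w_i$, where each $w_i$ is a finite sum of wavelets and $\|w_i\|_{W^{2,q}}\leq2^{2-i}\|w\|_{W^{2,q}}$ for $q=p,n$. Let $\varphi_i\in C^2(\R^n)$ be the function constructed above for $w_i$, and let $\varphi:=\sum_i(\varphi_i-\varphi_i(0))$. The series of the gradients converges uniformly, and the series of the Hessians converges in $L^p$ and $L^n$. Thus $\varphi\in C^1(\R^n)\cap W^{2,n}_{\rm loc}(\R^n)$ satisfies \eqref{eq:os2} and \eqref{eq:os3}. Inequality \eqref{eq:os1} holds for the partial sums by \eqref{eq:pucci}, and it passes to the limit along an a.e.\ convergent subsequence.
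\end{proof}

We can now construct the supersolutions which will serve as test functions. The drift is added by an iteration in the spirit of \cite{KS0}.

\begin{prop}\label{prop:barrier}
Let $p_0<p<n$. There are constants $\delta_0,C>0$, depending only on $n,\lambda,\Lambda,p$, with the following property. If $B$ is a ball of radius $r$, $h\in L^n(B)$, $\gamma\in L^n_+(B)$ and $\|\gamma\|_{L^n(B)}\leq\delta_0$, then there exists $\chi\in C^1(\overline B)\cap W^{2,n}(B)$ such that
\begin{align}
&\Pm(D^2\chi)-\gamma(x)|D\chi|\geq h(x)\quad\mbox{a.e. in }B,\label{eq:b1}\\
&r^{-1}\|\chi\|_{L^\infty(B)}+\|D\chi\|_{L^\infty(B)}+\|D^2\chi\|_{L^n(B)}\leq C\|h\|_{L^n(B)},\label{eq:b2}\\
&\|\chi\|_{L^\infty(B)}\leq Cr^{2-\frac np}\|h\|_{L^p(B)}.\label{eq:b3}
\end{align}
\end{prop}

\begin{proof}
By translation and scaling we may assume that $B=B_1$. We extend $h$ by zero and let $v$ be the solution from Theorem \ref{th:W2p}, which is the same for $q=p$ and $q=n$ by uniqueness. Let $\eta\in C_0^\infty(B_{3/2})$ be equal to $1$ in $B_1$. We apply Theorem \ref{th:onesided} to $w=\eta v$ and subtract an affine function from the resulting $\varphi$, so that $\varphi$ and $D\varphi$ have mean zero over $B_1$. By \eqref{eq:pucci}, \eqref{eq:os1}--\eqref{eq:os3} and the Poincar\'e inequality, $\Pm(D^2\varphi)\geq h$ a.e.\ in $B_1$ and
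\begin{equation}\label{eq:nodrift}
\|\varphi\|_{C^1(\overline B_1)}+\|D^2\varphi\|_{L^n(B_1)}\leq C\|h\|_{L^n(B_1)},\qquad\|\varphi\|_{W^{2,p}(B_1)}\leq C\|h\|_{L^p(B_1)}.
\end{equation}

Now let $h_0:=h$. Given $h_i\in L^n(B_1)$, let $\varphi_i$ be the function just constructed with $h_i$ in place of $h$, and put $h_{i+1}:=\gamma|D\varphi_i|$. By \eqref{eq:nodrift} and the H\"older and Sobolev inequalities,
\[
\|h_{i+1}\|_{L^n(B_1)}\leq C\delta_0\|h_i\|_{L^n(B_1)},\qquad\|h_{i+1}\|_{L^p(B_1)}\leq\delta_0\|D\varphi_i\|_{L^{\frac{np}{n-p}}(B_1)}\leq C\delta_0\|h_i\|_{L^p(B_1)}.
\]
We choose $\delta_0$ so that $C\delta_0\leq1/2$. Then $\chi:=\sum_{i\geq0}\varphi_i$ converges in $C^1(\overline B_1)\cap W^{2,n}(B_1)$ and satisfies the estimates \eqref{eq:nodrift} with a larger constant. This gives \eqref{eq:b2}, and also \eqref{eq:b3} because $p>n/2$. Lastly,
\[
\Pm(D^2\chi)\geq\sum_{i\geq0}h_i=h+\gamma\sum_{i\geq0}|D\varphi_i|\geq h+\gamma|D\chi|\quad\mbox{a.e. in }B_1.\qedhere
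\]
\end{proof}

\section{ABP Maximum Principle}\label{sec:ABP}

The following theorem is the main result of the paper.

\begin{theorem}\label{th:ABP}
Let $\Omega$ be a bounded domain, $f\in L^n(\Omega)$ and $\gamma\in L^n_+(\Omega)$. If $u\in C(\overline\Omega)$ is an $L^n$-viscosity subsolution of
\[
\Pm(D^2u)-\gamma(x)|Du|=f(x)\quad\mbox{in }\Omega,
\]
then
\begin{equation}\label{eq:ABP}
\max_{\overline\Omega}u\leq\max_{\partial\Omega}u+C\,{\rm diam}(\Omega)\|f^+\|_{L^n(\Gamma^+(u))},
\end{equation}
where
\begin{equation}\label{eq:const}
C=\frac1\lambda\exp\left(\frac{2^{n-2}}{n^{n+1}|B_1|}\Big(1+\lambda^{-n}\|\gamma\|^n_{L^n(\Gamma^+(u))}\Big)\right).
\end{equation}
If $u\in C(\overline\Omega)$ is an $L^n$-viscosity supersolution of $\Pp(D^2u)+\gamma(x)|Du|=f(x)$ in $\Omega$, then
\[
\min_{\overline\Omega}u\geq\min_{\partial\Omega}u-C\,{\rm diam}(\Omega)\|f^-\|_{L^n(\Gamma^+(-u))},
\]
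where $C$ is given by \eqref{eq:const} with $\Gamma^+(-u)$ in place of $\Gamma^+(u)$.
\end{theorem}

\begin{proof}
The second statement is the first one applied to $-u$. To prove the first, we may replace $f$ by $f^+$ and thus assume that $f\geq0$. We may also assume that
\[
d:=\frac{\max_{\overline\Omega}u-\max_{\partial\Omega}u}{{\rm diam}(\Omega)}>0.
\]
Fix $0<r<d$. For $v\in C(\overline\Omega)$ we define the compact set
\[
K(v):=\{x\in\overline\Omega:\ \exists\,\xi\in\overline B_r\mbox{ such that }v(y)\leq v(x)+\langle\xi,y-x\rangle\mbox{ for all }y\in\overline\Omega\}.
\]
Since $r<d$, the set $K(u)$ does not meet $\partial\Omega$, and so $K(u)\subset\Gamma^+(u)$. By compactness of $\overline B_r$,
\begin{equation}\label{eq:usc}
v_j\to v\mbox{ uniformly on }\overline\Omega,\quad x_j\in K(v_j),\quad x_j\to x\quad\Longrightarrow\quad x\in K(v).
\end{equation}
Fix an open set $U$ with $K(u)\subset U$ and $\overline U\subset\Omega$. By \eqref{eq:usc}, $K(v)\subset U$ whenever $v$ is sufficiently close to $u$ in $C(\overline\Omega)$.

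{\bf Step 1.} Reduction to continuous coefficients.

Let $f_m,\gamma_m$ be nonnegative continuous functions with compact support in $\R^n$ which converge in $L^n(\Omega)$ to $f,\gamma$. Put
\[
h_m:=\big(|f-f_m|+(r+2)|\gamma-\gamma_m|\big)\one_\Omega.
\]
Let $B$ be a ball containing $\overline\Omega$. Proposition \ref{prop:barrier} with zero drift provides $\chi_m\in C^1(\overline B)\cap W^{2,n}(B)$ such that $\Pm(D^2\chi_m)\geq h_m$ a.e.\ and $\varepsilon_m:=\|\chi_m\|_{C^1(\overline B)}\to0$. We consider only $m$ for which $\varepsilon_m\leq1$, and set
\[
u_m:=u-\chi_m,\qquad\tilde f_m:=f_m+\varepsilon_m\gamma_m.
\]
We claim that if $\phi\in C^2(\Omega)$, $u_m-\phi$ has a local maximum at $y\in\Omega$ and $|D\phi(y)|\leq r$, then
\begin{equation}\label{eq:cvisc}
\Pm(D^2\phi(y))\leq\gamma_m(y)|D\phi(y)|+\tilde f_m(y).
\end{equation}
Indeed, $|D(\phi+\chi_m)|\leq r+2$ near $y$. Thus, a.e.\ near $y$,
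\begin{align*}
&\Pm(D^2(\phi+\chi_m))-\gamma|D(\phi+\chi_m)|-f\\
&\qquad\geq\Pm(D^2\phi)+h_m-\gamma_m(|D\phi|+\varepsilon_m)-(r+2)|\gamma-\gamma_m|-f\\
&\qquad\geq\Pm(D^2\phi)-\gamma_m|D\phi|-\tilde f_m.
\end{align*}
The last expression is continuous, and $\phi+\chi_m\in W^{2,n}_{\rm loc}(\Omega)$ is a test function for $u$ at $y$. Hence \eqref{eq:cvisc} follows from Definition \ref{def:visc}.

{\bf Step 2.} The area formula.

This step and the next follow \cite[Appendix A]{CCKS} and \cite[Section 9.1]{GT}. We give the details because \eqref{eq:cvisc} is available only when $|D\phi(y)|\leq r$. For $\delta>0$ let
\[
v(x)=v_{m,\delta}(x):=\max_{y\in\overline\Omega}\Big\{u_m(y)-\frac{|x-y|^2}{2\delta}\Big\},\quad x\in\R^n.
\]
The function $v+|x|^2/(2\delta)$ is convex, and $v_{m,\delta}\to u_m$ uniformly on $\overline\Omega$ as $\delta\to0$. Let $v^\tau$ be the standard mollifications of $v$. If $m$ is large, then $\delta$ is small, and then $\tau$ is small, we have $K(v)\cup K(v^\tau)\subset U$.

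For $\xi\in B_r$, the maximum of $v^\tau(x)-\langle\xi,x\rangle$ over $\overline\Omega$ is attained at a point of $K(v^\tau)\subset\Omega$. Hence $B_r\subset Dv^\tau(K(v^\tau))$. Moreover, $-\delta^{-1}\Id\leq D^2v^\tau\leq0$ on $K(v^\tau)$. Let $\mu>\lambda^{-1}\|f\|_{L^n(\Gamma^+(u))}$ and
\[
g(\xi):=\big(|\xi|^{\frac n{n-1}}+\mu^{\frac n{n-1}}\big)^{1-n}.
\]
By the area formula,
\[
\int_{B_r}g(\xi)\,d\xi\leq\int_{K(v^\tau)}g(Dv^\tau)\,|\det D^2v^\tau|\,dx,
\]
and the integrand on the right is bounded uniformly in $\tau$. Being semiconvex, $v$ is twice differentiable a.e., and $Dv^\tau\to Dv$, $D^2v^\tau\to D^2v$ a.e. By \eqref{eq:usc}, $\limsup_{\tau\to0}\one_{K(v^\tau)}\leq\one_{K(v)}$. Fatou's lemma therefore gives
\begin{equation}\label{eq:area}
\int_{B_r}g(\xi)\,d\xi\leq\int_{K(v)}g(Dv)\,|\det D^2v|\,dx.
\end{equation}

{\bf Step 3.} Passage to the limit.

Let $x\in K(v)$ be a point at which $v$ is twice differentiable. Then $|Dv(x)|\leq r$ and $D^2v(x)\leq0$. Let $y$ be a point where the maximum defining $v(x)$ is attained. We have $|x-y|^2\leq4\delta\|u_m\|_{C(\overline\Omega)}$, so $y\in\Omega$ if $\delta$ is small, uniformly in $x\in U$. For small $z$,
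\[
u_m(y+z)-u_m(y)\leq v(x+z)-v(x)=\langle Dv(x),z\rangle+\tfrac12\langle D^2v(x)z,z\rangle+o(|z|^2).
\]
We apply \eqref{eq:cvisc} to the quadratic polynomials with gradient $Dv(x)$ at $y$ and Hessian $D^2v(x)+\varepsilon\,\Id$, and let $\varepsilon\to0$. Using also the arithmetic-geometric mean inequality, we obtain
\[
n\lambda|\det D^2v(x)|^{\frac1n}\leq\Pm(D^2v(x))\leq\gamma_m(y)|Dv(x)|+\tilde f_m(y).
\]
By H\"older's inequality in $\R^2$ it follows that
\[
g(Dv(x))\,|\det D^2v(x)|\leq(n\lambda)^{-n}\big(\gamma_m(y)^n+\mu^{-n}\tilde f_m(y)^n\big).
\]
We insert this in \eqref{eq:area} and let $\delta\to0$, using $K(v)\subset U$ and the uniform continuity of $\gamma_m$ and $\tilde f_m$. Next we let $m\to\infty$, and then we let $U$ decrease to $K(u)\subset\Gamma^+(u)$. The result is
\[
\int_{B_r}g(\xi)\,d\xi\leq(n\lambda)^{-n}\int_{\Gamma^+(u)}(\gamma^n+\mu^{-n}f^n)\,dx\leq n^{-n}\big(1+\lambda^{-n}\|\gamma\|^n_{L^n(\Gamma^+(u))}\big).
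\]
Since $g(\xi)\geq2^{2-n}(|\xi|^n+\mu^n)^{-1}$, the left hand side is at least $2^{2-n}|B_1|\ln(1+r^n/\mu^n)$. Hence $r\leq C\lambda\mu$ with $C$ as in \eqref{eq:const}. Letting $r\uparrow d$ and $\mu\downarrow\lambda^{-1}\|f\|_{L^n(\Gamma^+(u))}$, we obtain \eqref{eq:ABP}.
\end{proof}

The same supersolutions show that the class of viscosity subsolutions does not depend on the choice of test functions. Let $F:\Omega\times\R^n\times\mathbb S(n)\to\R$ be measurable in $x$ and satisfy
\begin{equation}\label{eq:SC}
\Pm(X-Y)-\gamma(x)|\xi-\eta|\leq F(x,\xi,X)-F(x,\eta,Y)\leq\Pp(X-Y)+\gamma(x)|\xi-\eta|
\end{equation}
for a.e.\ $x\in\Omega$ and all $\xi,\eta\in\R^n$, $X,Y\in\mathbb S(n)$.

\begin{theorem}\label{th:equiv}
Let $\gamma\in L^n_+(\Omega)$, let $F$ satisfy \eqref{eq:SC}, and let $F(\cdot,0,0)-f\in L^n(\Omega)$. Let $p_0<p<n$. For $u\in C(\Omega)$ and the equation $F(x,Du,D^2u)=f(x)$ in $\Omega$, the following are equivalent:
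\begin{itemize}
\item[(a)] \eqref{eq:def} holds whenever $\phi\in C^1(\Omega)\cap W^{2,n}_{\rm loc}(\Omega)$ and $u-\phi$ has a local maximum at $x$;
\item[(b)] $u$ is an $L^n$-viscosity subsolution;
\item[(c)] $u$ is an $L^p$-viscosity subsolution.
\end{itemize}
The analogous statement holds for supersolutions.
\end{theorem}

\begin{proof}
It is enough to consider subsolutions, since $-F(x,-\xi,-X)$ also satisfies \eqref{eq:SC}. The implications (c)$\Rightarrow$(b)$\Rightarrow$(a) are immediate. We write $F[\phi]:=F(\cdot,D\phi,D^2\phi)-f$ and suppose that (a) holds and (c) fails. Then there are $\phi\in W^{2,p}_{\rm loc}(\Omega)$, $\varepsilon>0$ and a ball $B=B_r(x_0)$ with $\overline B\subset\Omega$ such that
\[
u-\phi\leq(u-\phi)(x_0)\ \mbox{ on }\overline B,\qquad F[\phi]\geq2\varepsilon\ \mbox{ a.e. in }B.
\]
By decreasing $r$ we can make $\|\gamma\|_{L^n(B)}$ as small as we wish, in particular smaller than $\delta_0$.

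Let $\kappa:=\varepsilon/(2n\Lambda)$ and $\tilde\phi:=\phi+\kappa|x-x_0|^2$. By \eqref{eq:SC}, $F[\tilde\phi]\geq\varepsilon-2\kappa r\gamma$ a.e.\ in $B$. We take $\phi_j\in C^\infty(\overline B)$ converging to $\tilde\phi$ in $W^{2,p}(B)$, and hence uniformly, and set $h_j:=(\varepsilon-F[\phi_j])^+$. Since $\phi_j$ is smooth, $h_j\in L^n(B)$. Moreover,
\[
h_j\leq2\kappa r\gamma+n\Lambda\|D^2(\phi_j-\tilde\phi)\|+\gamma|D(\phi_j-\tilde\phi)|,
\]
and the last two terms converge to $0$ in $L^p(B)$ by the H\"older and Sobolev inequalities. Thus
\[
\limsup_{j\to\infty}\|h_j\|_{L^p(B)}\leq2\kappa r|B|^{\frac1p-\frac1n}\|\gamma\|_{L^n(B)}.
\]
Let $\chi_j$ be the function from Proposition \ref{prop:barrier} for $h_j$ and $\gamma$. By \eqref{eq:b3},
\[
\limsup_{j\to\infty}\|\chi_j\|_{L^\infty(B)}\leq C(n,\lambda,\Lambda,p)\,\kappa r^2\|\gamma\|_{L^n(B)}\leq\frac{\kappa r^2}4,
\]
provided that $r$ was chosen small enough. Since $u-\tilde\phi\leq(u-\tilde\phi)(x_0)-\kappa r^2$ on $\partial B$, for large $j$ the function $u-(\phi_j+\chi_j)$ attains its maximum over $\overline B$ at an interior point. But $\phi_j+\chi_j\in C^1(\overline B)\cap W^{2,n}(B)$, and by \eqref{eq:SC} and \eqref{eq:b1},
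\[
F[\phi_j+\chi_j]\geq F[\phi_j]+h_j\geq\varepsilon\quad\mbox{a.e. in }B.
\]
This contradicts (a).
\end{proof}

\begin{remark}\rm
Equations $F(x,u,Du,D^2u)=f(x)$ are covered by applying Theorem \ref{th:equiv} to $(x,\xi,X)\mapsto F(x,u(x),\xi,X)$. The theorem transfers results about $L^p$-viscosity solutions with $p<n$ close to $n$ to $L^n$-viscosity solutions of equations with data in $L^n$. One example is the generalized ABP maximum principle of \cite{KS}, in which $\|f\|_{L^p(\Omega)}$ appears on the right hand side. Combining Theorem \ref{th:equiv} with the contact set estimate proved in \cite{KS} for $p<n$ also gives a second proof of \eqref{eq:ABPintro}.
\end{remark}

\section{Sharpness of the assumptions}\label{sec:sharp}

We first show that the integrability assumption of Theorem \ref{th:ABP} cannot be weakened.

\begin{theorem}\label{th:sharp}
Let $\Omega=(0,1)^n$ and $n\leq p<\infty$, and let $\gamma_0:\Omega\to[0,\infty)$ be a measurable function which is not in $L^p(\Omega)$. There is a measurable $\gamma\geq0$ with
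\[
|\{\gamma>t\}|\leq|\{\gamma_0>t\}|\quad\mbox{for all }t>0
\]
such that every $u\in C(\Omega)$ is an $L^p$-viscosity subsolution of $\Pm(D^2u)-\gamma(x)|Du|=0$ in $\Omega$.
\end{theorem}

With $p=n$, we see that even the weak maximum principle for $L^n$-viscosity subsolutions fails in every rearrangement invariant space of drifts which is not contained in $L^n(\Omega)$. With $p>n$ and $\gamma_0\in L^n(\Omega)\setminus L^p(\Omega)$, we see that Theorem \ref{th:ABP} is false for $L^p$-viscosity subsolutions.

\begin{proof}
For $i\geq0$ let $\theta_i:=|\{2^i<\gamma_0\leq2^{i+1}\}|$, so that $\sum_i2^{ip}\theta_i=\infty$. We consider only those $i$ for which $\theta_i>0$. For each of them we divide $\Omega$ into equal dyadic cubes of side $s_i\leq2^{-i}\theta_i$, and choose a measurable set $E_i\subset\Omega$ such that $|E_i\cap Q'|=\theta_i|Q'|$ for each of these cubes $Q'$. Let $\gamma:=\sup_i2^i\one_{E_i}$. Then
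\[
|\{\gamma>t\}|\leq\sum_{i:\,2^i>t}\theta_i\leq|\{\gamma_0>t\}|,\qquad\sum_i2^{ip}\one_{E_i}\leq2\gamma^p.
\]

Let $Q\subset\Omega$ be an open dyadic cube, and let $V\in W^{1,1}(Q)$ be nonnegative with $\int_QV\,dx>0$. For large $i$ the cube $Q$ is, up to a null set, a union of cubes $Q'$ of side $s_i$. The Poincar\'e inequality in each $Q'$ gives
\[
\Big|\frac1{\theta_i}\int_{E_i\cap Q}V\,dx-\int_QV\,dx\Big|\leq C\frac{s_i}{\theta_i}\|DV\|_{L^1(Q)}\to0\quad\mbox{as }i\to\infty.
\]
Since $|E_i\cap Q|=\theta_i|Q|$, Jensen's inequality yields $\int_{E_i\cap Q}V^p\,dx\geq c\theta_i$ for large $i$, with $c>0$ independent of $i$. Hence $\gamma V\notin L^p(Q)$.

Suppose now that \eqref{eq:def} fails for some $\phi\in W^{2,p}_{\rm loc}(\Omega)$ at some point of $\Omega$. Then $\Pm(D^2\phi)-\gamma|D\phi|\geq\varepsilon>0$ a.e.\ in some dyadic cube $Q$ with $\overline Q\subset\Omega$. It follows that $\gamma|D\phi|\in L^p(Q)$. Taking $V=|D\phi|$ above, we conclude that $D\phi=0$ a.e.\ in $Q$. This gives $0\geq\varepsilon$, a contradiction.
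\end{proof}

Under condition \eqref{eq:log}, equation \eqref{eq:1} has strong solutions in $W^{2,n}_{\rm loc}$ on smaller balls, by \cite[Theorem 3.2]{Sw}. Our last result shows that the power of the logarithm there is optimal, for all ellipticity constants.

\begin{theorem}\label{th:nosol}
Let $\Omega=B_{e^{-3}}$. There exist $f\in L^n(\Omega)$ and $\gamma\in L^n_+(\Omega)$, with
\[
\gamma(\ln(1+\gamma))^b\in L^n(\Omega)\quad\mbox{for every }0\leq b<\frac{n-1}n,
\]
such that for no $0<r\leq e^{-3}$ is there a function $u\in W^{2,n}(B_r)$ satisfying \eqref{eq:1} a.e.\ in $B_r$.
\end{theorem}

\begin{proof}
We write $t=\ln(1/|x|)$, so that $t>3$ in $\Omega$, and define
\[
\theta(t):=\frac{t^{1-\frac1n}}{\ln t},\qquad\zeta(x):=x_1\theta(t),\qquad f:=\Pp(D^2\zeta)\one_{\{x_1>0\}},\qquad\gamma(x):=\frac{\ln t}{|x|\,t}\one_{\{x_1>0\}}.
\]
The function $\zeta$ is continuous if we set $\zeta(0)=0$. Since $\|D^2\zeta(x)\|\leq C|x|^{-1}t^{-\frac1n}(\ln t)^{-1}$ and $\ln(1+\gamma)\leq2t$, we have
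\[
\int_\Omega|f|^ndx\leq C\int_3^\infty\frac{dt}{t(\ln t)^n}<\infty,\qquad\int_\Omega\gamma^n(\ln(1+\gamma))^{bn}dx\leq C\int_3^\infty\frac{(\ln t)^n}{t^{n-bn}}\,dt<\infty.
\]
Suppose that $u\in W^{2,n}(B_r)$ satisfies \eqref{eq:1} a.e. Then $u\in C(\overline B_r)$ and
\begin{equation}\label{eq:contra}
\gamma|Du|=\Pm(D^2u)-f\in L^n(B_r).
\end{equation}
The constants below may depend on $u$ and $r$.

Let $B_r^+:=B_r\cap\{x_1>0\}$, $\tilde u(x):=u(-x_1,x_2,\dots,x_n)$ and $z:=u-\tilde u-\zeta$. Almost everywhere in $B_r^+$ we have $\Pm(D^2\tilde u)=0$ and $\Pm(D^2u)\geq\Pp(D^2\zeta)$. Therefore, by \eqref{eq:pucci},
\[
\Pp(D^2z)\geq\Pm(D^2u)-\Pm(D^2\tilde u)-\Pp(D^2\zeta)\geq0\quad\mbox{a.e. in }B_r^+.
\]
Also $z=0$ on $\{x_1=0\}$. Let $\sigma:=(n-1)\Lambda/\lambda$ and $\Phi(x):=r^{-\sigma}-|x+re_1|^{-\sigma}$. In $B_r^+$,
\[
\Pm(D^2\Phi)=\sigma\big(\lambda(\sigma+1)-(n-1)\Lambda\big)|x+re_1|^{-\sigma-2}\geq0.
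\]
The function $\Phi$ is nonnegative on $\overline{B_r^+}$ and is bounded below by a positive constant on the spherical part of $\partial B_r^+$. Hence, for large $A$, we have $z+A\Phi\geq0$ on $\partial B_r^+$ and $\Pp(D^2(z+A\Phi))\geq0$ a.e.\ in $B_r^+$. The maximum principle for strong solutions \cite[Theorem 9.1]{GT} gives $z+A\Phi\geq0$ in $B_r^+$. Writing $t_s:=\ln(1/s)$, we obtain
\begin{equation}\label{eq:slope}
u(se_1)-u(-se_1)\geq s\,\theta(t_s)-Cs,\quad0<s<r.
\end{equation}

Let $\xi_s$ be the average of $Du$ over $B_s$. By the scaled Poincar\'e and Sobolev inequalities,
\[
\|Du-\xi_s\|_{L^n(B_s)}+\sup_{x,y\in\overline B_s}|u(x)-u(y)-\langle\xi_s,x-y\rangle|\leq Cs\|D^2u\|_{L^n(B_s)}\leq Cs.
\]
Together with \eqref{eq:slope} this implies $2|\xi_s|\geq\theta(t_s)-C$. Let $\Sigma_s:=\{x:x_1>0,\ s/2<|x|<s\}$. Since $\theta(t_s)\to\infty$ as $s\to0$, for small $s$ we have
\[
\|Du\|_{L^n(\Sigma_s)}\geq|\xi_s||\Sigma_s|^{\frac1n}-Cs\geq cs\,\theta(t_s)
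\]
with $c>0$. As $\gamma\geq c\ln t_s/(st_s)$ on $\Sigma_s$, it follows that
\[
\int_{\Sigma_s}(\gamma|Du|)^ndx\geq c\Big(\frac{\theta(t_s)\ln t_s}{t_s}\Big)^n=\frac c{t_s}.
\]
Summing over $s=2^{-j}$ for all large $j$, we find that $\gamma|Du|\notin L^n(B_r)$, which contradicts \eqref{eq:contra}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A} A. D. Aleksandrov, Uniqueness conditions and estimates for the solution of the Dirichlet problem, \emph{Vestnik Leningrad. Univ.} 18 (1963), 5--29.

\bibitem{Bak} I. Ya. Bakelman, On the theory of quasilinear elliptic equations, \emph{Sibirsk. Mat. Zh.} 2 (1961), 179--186.

\bibitem{BB} J. Bourgain and H. Brezis, On the equation ${\rm div}\,Y=f$ and application to control of phases, \emph{J. Amer. Math. Soc.} 16 (2003), 393--426.

\bibitem{BRWY} P. Bousquet, E. Russ, Y. Wang and P.-L. Yung, Approximation in higher-order Sobolev spaces and Hodge systems, arXiv:1709.01762.

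\bibitem{Cab} X. Cabr\'e, On the Alexandroff-Bakelman-Pucci estimate and the reversed H\"older inequality for solutions of elliptic and parabolic equations, \emph{Comm. Pure Appl. Math.} 48 (1995), 539--570.

\bibitem{Caf} L. A. Caffarelli, Interior a priori estimates for solutions of fully nonlinear equations, \emph{Ann. of Math.} 130 (1989), 189--213.

\bibitem{CC} L. A. Caffarelli and X. Cabr\'e, \emph{Fully Nonlinear Elliptic Equations}, Amer. Math. Soc. Colloq. Publ. 43, Providence, 1995.

\bibitem{CCKS} L. A. Caffarelli, M. G. Crandall, M. Kocan and A. \'Swi\k{e}ch, On viscosity solutions of fully nonlinear equations with measurable ingredients, \emph{Comm. Pure Appl. Math.} 49 (1996), 365--397.

\bibitem{CTW} S. Chen, N. S. Trudinger and X.-J. Wang, Sharp maximum estimates for linear uniformly elliptic equations with measurable coefficients, arXiv:2610.23596.

\bibitem{Dau} I. Daubechies, Orthonormal bases of compactly supported wavelets, \emph{Comm. Pure Appl. Math.} 41 (1988), 909--996.

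\bibitem{E} L. Escauriaza, $W^{2,n}$ a priori estimates for solutions to fully nonlinear equations, \emph{Indiana Univ. Math. J.} 42 (1993), 413--423.

\bibitem{FS} E. B. Fabes and D. W. Stroock, The $L^p$-integrability of Green's functions and fundamental solutions for elliptic and parabolic equations, \emph{Duke Math. J.} 51 (1984), 997--1016.

\bibitem{Fok} K. Fok, A nonlinear Fabes-Stroock result, \emph{Comm. Partial Differential Equations} 23 (1998), 967--983.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, Berlin, 1983.

\bibitem{KS0} S. Koike and A. \'Swi\k{e}ch, Maximum principle for fully nonlinear equations via the iterated comparison function method, \emph{Math. Ann.} 339 (2007), 461--484.

\bibitem{KS} S. Koike and A. \'Swi\k{e}ch, Aleksandrov-Bakelman-Pucci maximum principle for $L^p$-viscosity solutions of equations with unbounded terms, \emph{J. Math. Pures Appl.} 168 (2022), 192--212.

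\bibitem{Kr1} N. V. Krylov, Linear and fully nonlinear elliptic equations with $L_d$-drift, \emph{Comm. Partial Differential Equations} 45 (2020), 1778--1798.

\bibitem{Kr2} N. V. Krylov, On stochastic equations with drift in $L_d$, \emph{Ann. Probab.} 49 (2021), 2371--2398.

\bibitem{Mey} Y. Meyer, \emph{Wavelets and Operators}, Cambridge Stud. Adv. Math. 37, Cambridge University Press, 1992.

\bibitem{Pucci} C. Pucci, Limitazioni per soluzioni di equazioni ellittiche, \emph{Ann. Mat. Pura Appl.} 74 (1966), 15--30.

\bibitem{Pucci2} C. Pucci, Operatori ellittici estremanti, \emph{Ann. Mat. Pura Appl.} 72 (1966), 141--170.

\bibitem{ST} D. D. Sleator and R. E. Tarjan, A data structure for dynamic trees, \emph{J. Comput. System Sci.} 26 (1983), 362--391.

\bibitem{St} D. Stolyarov, Fractional integration of summable functions: Maz'ya's $\Phi$-inequalities, arXiv:2109.08014.

\bibitem{Sw} A. \'Swi\k{e}ch, Aleksandrov-Bakelman-Pucci maximum principle for $L^n$-viscosity solutions of uniformly elliptic equations with unbounded terms: The critical case, arXiv:2610.03918.

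\end{thebibliography}

\end{document}
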